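\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\large \bf Modified renormalon in the complete QCD series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Power moments of the complete gluon propagator are considered at finite
numbers of colours and flavours, with all diagrams included. Above a
critical value of the gauge parameter, the leading renormalon of the
low moments lies at a gauge-dependent point, closer to the origin than
the standard one. Its position, exponent and normalization are derived,
assuming only that the Borel transform exists. Without any assumption on
large orders, the Borel radius of all but countably many moments is shown
to fall, in measure, at least as the inverse gauge parameter.
\end{abstract}

In QCD, an integration over small gluon virtualities makes the
perturbative coefficients grow factorially. Let
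$a=\beta_0\alpha_s(Q^2)/4\pi$ and $\beta_0=(11N-2n_f)/3>0$, for $N$
colours and $n_f$ massless flavours. The one-loop coupling, taken with a
power weight $p>0$, gives
$$
p\int_0^{Q^2}\frac{dk^2}{k^2}\Bigl(\frac{k^2}{Q^2}\Bigr)^p
\frac{a}{1-a\ln(Q^2/k^2)}=\sum_{n\ge0}\frac{n!}{p^n}\,a^{n+1}.
$$
The Borel transform is singular at $u=p$, and the sum is uncertain by
$(\Lambda_{QCD}^2/Q^2)^p$. This is the standard infrared renormalon
\cite{ben}. In the usual treatment the higher-loop running changes its
exponent and normalization, but not its position. The singularities of
off-shell Green functions also keep their standard positions to any
finite order in $1/n_f$ \cite{bs}.

In a covariant gauge, however, the gauge parameter $\xi$ runs as well
\cite{oz}. Kiselev \cite{k1} observed that this brings in a second scale
$\mu_g$, and proposed a ``modified renormalon'' by shifting the argument
of the coupling in the large-$n_f$ chain. A one-loop nonabelian version
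was given in ref.\cite{k2}. Golterman and Shamir \cite{gs} studied the
second scale, in equivariant gauges, as that of the longitudinal coupling
$\xi g^2$. Maiezza and Vasquez \cite{mv} estimated the Borel singularities
produced by the one-loop running of several couplings. None of these works
controls the higher loops. At the scale $\mu_g$ all of them contribute
equally, and they could cancel the effect.

In the present paper we include all orders. We consider
\begin{equation}
r(p)=p\int_0^{Q^2}\frac{dk^2}{k^2}\Bigl(\frac{k^2}{Q^2}\Bigr)^p Z(k^2)
=\sum_{n\ge0}r_n a^n ,\qquad
{\cal B}(u)=\sum_{n\ge0}\frac{r_n}{n!}\,u^n ,
\label{r}
\end{equation}
where $Z(k^2)/k^2$ is the complete transverse propagator in the
$\overline{MS}$ scheme at $\mu=Q$. The integral is taken order by order.
We find that the leading singularity moves from $u=p$ to $u=p\,t_g$, where
\begin{equation}
t_g=1-\Bigl(1-\frac{\xi_*}{\xi}\Bigr)^{1/n_a},\qquad
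\xi_*=\frac{13N-4n_f}{3N},\qquad n_a=\frac{13N-4n_f}{6\beta_0},
\label{tg}
\end{equation}
for $\xi>\max(\xi_*,0)$. In this range $0<t_g<1$, and the case $n_a=0$ is
understood as a limit. The precise results are eq.(\ref{main}), which
holds under the growth condition (\ref{rho}), and eq.(\ref{meas}), which
needs no such condition.

Introduce the longitudinal coupling $\lambda=N\xi\alpha_s/8\pi$, and put
$$
s=\frac{\lambda}{a}=\frac{N\xi}{2\beta_0},\qquad
c=1-n_a=\frac{3N}{2\beta_0},\qquad L=\ln\frac{Q^2}{k^2}.
$$
With $D=d/dL$, the renormalization group equations are
\begin{equation}
Da=a^2\bigl(1+B(a)\bigr),\qquad D\lambda=\lambda W(a,\lambda).
\label{rg}
\end{equation}
The ratio $Z/\xi$ does not depend on $\mu$. Therefore
\begin{equation}
aZ(k^2)=\lambda\,G\bigl(a(L),\lambda(L)\bigr),\qquad
G=A/\lambda,\qquad A=aZ\big|_{k=\mu}.
\label{Z}
\end{equation}
The two-loop anomalous dimensions \cite{lv} and the one-loop propagator
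\cite{dot} give
\begin{align}
B&=ba+\dots,\qquad b=\beta_1/\beta_0^2,\nonumber\\
W&=\lambda+ca+\lambda^2+\frac{11N}{4\beta_0}\,a\lambda
+\frac{5N(19N-4n_f)}{24\beta_0^2}\,a^2+\dots,\label{low}\\
A&=a+\frac{\beta_0}{N}\,\lambda^2+O(a^2,a\lambda,\lambda^3),\nonumber
\end{align}
where $\beta_1=34N^2/3-(10N/3+2C_F)n_f$. By eq.(\ref{Z}), the
leading-logarithmic propagator has a zero at the pole of $\lambda(L)$,
rather than the pole used in ref.\cite{k1}. A pole first comes from the
$\lambda^2$ term of $A$.

To all orders, $A$ and $W$ are power series in $a$ and $\lambda$. To see
this, absorb $g$ into the gluon field. By the usual averaging over gauge
conditions, the bare field in the gauge $\xi$ is ${\cal A}=V^U$. Here $V$
is the Landau-gauge field, the transformation $U$ solves
$\partial\cdot V^U=\eta$, and $\eta$ is an independent Gaussian noise with
variance proportional to the bare coupling $\lambda_0$. Since ${\cal A}$
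is a power series in $V$ and $\eta$, its correlators are power series in
$a_0$ and $\lambda_0$. The field and $\xi$ share one renormalization
constant, so the correlators of ${\cal A}/\sqrt{\lambda_0}$ are finite.
The one with two longitudinal legs and one transverse leg is proportional
to $\langle\eta\eta{\cal A}\rangle$. It equals a nonzero tree term times
$\sqrt{\lambda_0}\,[1+O(a_0,\lambda_0)]$. Its finiteness fixes
$\lambda_0/\lambda$, loop by loop, as a power series in $a$ and $\lambda$.
The claim follows for $W$, and also for $A$, which is the bare transverse
correlator times $\lambda/\lambda_0$. At $a=0$ we have $V=0$ and the quarks
drop out, so $W(0,\lambda)$ and $A(0,\lambda)/\beta_0$ do not depend
on $n_f$.

Next, we measure the growth of these series. Let $1/\nu(a,\lambda)$ be the
value of $L$ at which the one-loop solution of eq.(\ref{rg}), started from
$(|a|,|\lambda|)$, becomes infinite. The function $\nu$ is homogeneous of
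degree one and nondecreasing in $|a|$ and $|\lambda|$. It lies between
$\max(|a|,|\lambda|)$ and $(1+c)\max(|a|,|\lambda|)$. Define $\rho$ as the
supremum of those $\theta$ for which
\begin{equation}
|X_k(a,\lambda)|\le C_\theta\,k!\,\bigl(\nu(a,\lambda)/\theta\bigr)^k
\qquad\mbox{for all $k$ and all complex $a,\lambda$},
\label{rho}
\end{equation}
where $X_k$ is the part of degree $k$ in $A$, $B$ or $W$. Thus $\rho>0$
says only that the coefficients are bounded by $C^kk!$, which is the usual
premise of a Borel analysis. We show below that it is also necessary for
${\cal B}(u)$ to exist. The dimension-two operator ${\cal A}^2$ suggests
$\rho=1$, but we neither prove nor use this.

By eqs.(\ref{r}) and (\ref{Z}), the series $y=ar/\lambda$ is the unique
formal solution of
\begin{equation}
(p-D)\,y=p\,G,\qquad\mbox{that is,}\qquad y=\sum_{k\ge0}(D/p)^kG .
\label{y}
\end{equation}
It is convenient to remove the $\lambda^2$ term of $W$ by changing the
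evolution variable, an idea known from the modified Borel transform
\cite{byz}. Put $\bar D=D/(1+W)$ and $\bar A=A/(1+W)$. Then
eq.(\ref{y}) is equivalent to
$(p-\bar D)(\lambda^py)=p\,\lambda^{p-1}\bar A$, whence
\begin{equation}
ar=p\int_0^\infty dL\;e^{-pL}\Bigl(\frac{\lambda(L)}{\lambda}\Bigr)^{p-1}
\bar A\bigl(a(L),\lambda(L)\bigr).
\label{lap}
\end{equation}
From now on $a(L)$ and $\lambda(L)$ follow the flow
$\bar Da=a^2(1+\bar B)$, $\bar D\lambda=\lambda(\lambda+ca+E)$, where
\begin{equation}
\bar B=(b-c)a-\lambda+O(\nu^2),\quad
E=g_1a\lambda+g_2a^2+O(\nu^3),\quad
\bar A=a+O(\nu^2),
\label{bar}
\end{equation}
with $g_1=-N/4\beta_0$ and $g_2=N(41N-20n_f)/24\beta_0^2$.

For $s>\max(n_a,0)$ the one-loop coupling $\lambda(L)$ has a pole at
$aL=t_g$, where $\int_0^{t_g}(1-z)^{-c}dz=1/s$. This is eq.(\ref{tg}).
Set
$$
h=a/t_g,\qquad t=hL,\qquad \ell=st_g,\qquad
a(L)=t_gh/x,\qquad \lambda(L)=h/v .
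$$
The limit $s\to\infty$, in which $t_g=0$, $\ell=1$ and $a(L)\equiv0$, is
allowed in what follows. With a dot for $d/dt$, the flow reads
\begin{equation}
\dot x=-t_g(1+\bar B),\qquad
\dot v=-1-ct_g\frac vx-\frac vh\,E,\qquad x(0)=1,\quad v(0)=\frac1\ell .
\label{ode}
\end{equation}
The integrand of eq.(\ref{lap}) is $e^{-pL}hf$, where
\begin{equation}
f=(\ell v)^{1-p}\,\frac{\bar A(t_gh/x,h/v)}{h}=\sum_{j\ge0}h^jf_j(t).
\label{f}
\end{equation}
The function $f_j$ collects the logarithms that are $j$ steps below the
leading ones. Writing $ar=\sum_nR_nh^{n+1}$, and $[t^m]$ for a Taylor
coefficient, we get
\begin{equation}
R_n=\sum_{j=0}^n\frac{(n-j)!}{p^{\,n-j}}\;[t^{n-j}]f_j .
\label{R}
\end{equation}
For $t_g>0$ one has $R_n=t_g^{n+1}r_n$. Each $r_n$ is a polynomial in $s$
of degree at most $n+1$, and at $t_g=0$ the number $R_n$ is its coefficient
$q_n$ at $s^{n+1}$.

At $h=0$ the solution of eq.(\ref{ode}) is
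$$
x_0=1-t_gt,\qquad
v_0=x_0^{\,c}\int_t^1\frac{dt'}{x_0(t')^c}
=x_0^{\,c}\Bigl(\frac1\ell-\int_0^t\frac{dt'}{x_0(t')^c}\Bigr).
$$
Since $c>0$, the Taylor coefficients of $x_0^{-c}$, $1/x_0$ and $1/v_0$ are
nonnegative. Hence the only zero of $v_0$ in $|t|\le1$ is $t=1$, where
$\dot v_0=-1$. For $|t|<1$ put $\delta=|1-t|$ and $\sigma=1-|t|$. Then
$|v_0|/\delta$ is bounded above and below by positive constants. By
positivity and the definition of $\nu$,
\begin{equation}
\nu\Bigl(\frac{t_gh}{x_0},\frac h{v_0}\Bigr)\le
\nu\Bigl(\frac{t_g|h|}{x_0(|t|)},\frac{|h|}{v_0(|t|)}\Bigr)
=\frac{|h|}{\sigma}.
\label{nu}
\end{equation}

We first bound the terms of eq.(\ref{R}) uniformly in $j$. Let
$p<\theta<\theta_1<\theta_2<\rho$. The $f_j$ with $j\le J$ involve only
terms of degree at most $J+1$ in $A$, $B$ and $W$, so we truncate the three
series there. For $\nu\le e\theta_1/J$, $k_0\le3$ and $k_0\le k\le J+1$,
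Stirling's formula gives
$$
k!\,(\nu/\theta_2)^k\le C\,\nu^{k_0}k^{k_0+1}(\theta_1/\theta_2)^k .
$$
The right side is summable in $k$. So the remainders in eq.(\ref{bar}) are
uniform in $J$ in this region, once $J$ exceeds some $J_0$.

Take complex $h$ with $|h|\le e\theta\sigma/J$, and integrate
eq.(\ref{ode}) along the segment from $0$ to $t$. At a point $t'$ of the
segment, $\delta'=|1-t'|\ge(\delta+|t-t'|)/3$. Suppose that $x/x_0$ and
$v/v_0$ have so far differed from $1$ by at most $1-\theta/\theta_1$. Then
eq.(\ref{nu}) gives $\nu\le e\theta_1/J$, and also $\nu\le C|h|/\delta'$.
Hence
$$
\bar B=O(|h|/\delta'),\qquad
(v/h)E=O\bigl(|h|+|h|^2/\delta'^2\bigr).
$$
Integration of the first equation in (\ref{ode}) and Gronwall's inequality
for the second give
\begin{equation}
|x-x_0|\le C|h|\ln(3/\delta),\qquad
|v-v_0|\le C\bigl(|h|+|h|^2/\delta\bigr)\le C'|h| ,
\label{stab}
\end{equation}
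with constants independent of $J$, $t$ and $h$. The relative deviations
are thus $O(|h|/\delta)=O(1/J)$. After enlarging $J_0$, the supposition
therefore holds along the whole segment, and the solution is holomorphic
in $h$. Substitution in eq.(\ref{f}) yields
\begin{equation}
|f-f_0|\le C|h|\,\delta^{-1-p}.
\label{ff}
\end{equation}
Cauchy's inequality in $h$, with $J=\max(j,J_0)$, now gives
$$
|f_j(t)|\le C\Bigl(\frac{j}{e\theta\sigma}\Bigr)^{j-1}\delta^{-1-p},
\qquad j\ge1 .
$$
Let $m=n-j$, and apply Cauchy's inequality in $t$ on the circle $|t|=m/n$.
There $\sigma=j/n$, and the mean of $\delta^{-1-p}$ is $O(\sigma^{-p})$.
With $m!\le e\sqrt n\,(m/e)^m$ we obtain
\begin{equation}
m!\,\bigl|[t^m]f_j\bigr|\le
C\,m!\Bigl(\frac nm\Bigr)^m\Bigl(\frac n{e\theta}\Bigr)^{j-1}n^p
\le C'\,\Gamma(n+p)\,\theta^{-j}.
\label{dom}
\end{equation}
For $m=0$ one simply sets $t=0$. So the $j$th term of eq.(\ref{R}), divided
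by $\Gamma(n+p)p^{-n}$, is at most $C(p/\theta)^j$, and the limit
$n\to\infty$ can be taken term by term. The term $j=0$ drops out. Indeed,
$f_0$ is $(1-t)^{1-p}$ times a function regular in a larger disc, so
$[t^n]f_0=O(n^{p-2})$.

Further, fix $j\ge1$ and a truncation $J\ge j$. The argument leading to
eqs.(\ref{stab}) and (\ref{ff}) then works in the larger region
$|h|\le\varepsilon\delta$, for small $\varepsilon$. In particular,
$|f_j|\le C\delta^{-p-j}$. To find the leading singularity, let
$\tau(\lambda)$ solve $\bar D\tau=-1$ at $a=0$. Since
$E(0,\lambda)=O(\lambda^3)$, we can choose
$$
\tau(\lambda)=1/\lambda+O(\lambda),
$$
with no logarithm and no constant term. Denote the inverse function by
$\hat\lambda(\tau)$, and define polynomials $\kappa_i(p)$ by
\begin{equation}
\hat\lambda^{\,p-1}\bar A(0,\hat\lambda)=
\frac{\beta_0}{N}\sum_{i\ge1}\kappa_i(p)\,\tau^{-p-i},\qquad\kappa_1=1 .
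\label{kap}
\end{equation}
The $\kappa_i$ with $i\le J$ are unaffected by the truncation.

Consider $w=h\,\tau(h/v)=v+O(|h|^2/\delta)$. Along the flow,
$$
\dot w=-1+\lambda\tau'(\lambda)\bigl[ca+E(a,\lambda)-E(0,\lambda)\bigr]
=-1-\frac a\lambda\bigl[c+g_1\lambda+g_2a+O(\nu^2)\bigr],
$$
where $a$ and $\lambda$ are the running values. Since $a/\lambda=t_gv/x$,
this means
$$
\dot w=-1-ct_g\frac wx-ht_g\Bigl(\frac{g_1}x+\frac{t_gg_2v}{x^2}\Bigr)
+O(|h|^2/\delta).
$$
The first equation in (\ref{ode}), together with eq.(\ref{stab}), gives
$$
x=x_0+hx_1+O(|h|^2/\delta),\qquad
x_1=t_g\bigl[\,b\ln x_0-\ln(\ell v_0)\bigr].
$$
Inserting this and integrating, we find
$w=v_0+hv_1+O\bigl(|h|^2\ln(3/\delta)\bigr)$, where
$$
\dot v_1=-\frac{ct_g}{x_0}\,v_1+
\frac{t_g}{x_0^2}\bigl(cv_0x_1-g_1x_0-t_gg_2v_0\bigr),\qquad v_1(0)=0 .
$$
The source is bounded in the disc, so $v_1$ has at $t=1$ the finite limit
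\begin{equation}
T=t_g(1-t_g)^c\int_0^1\frac{dt}{x_0^{\,c+2}}
\bigl(cv_0x_1-g_1x_0-t_gg_2v_0\bigr).
\label{T}
\end{equation}

Now put $h=\zeta(1-t)$ with $|\zeta|=\varepsilon$, and let $t\to1$ inside
the disc. Uniformly in $\zeta$, we have $w/h\to1/\zeta+T$. Hence
$\lambda(L)\to\hat\lambda(1/\zeta+T)$, while $a(L)\to0$. By eqs.(\ref{f})
and (\ref{kap}),
$$
(1-t)^pf\;\to\;\frac{\beta_0}{N}\,\ell^{1-p}\sum_{i\ge1}
\frac{\kappa_i\,\zeta^i}{(1+T\zeta)^{p+i}} .
$$
Taking the coefficient of $\zeta^j$, we get
$f_j=(1-t)^{-p-j}\,[K_j+o(1)]$, with
$$
K_j=\frac{\beta_0}{N}\,\ell^{1-p}\sum_{i=1}^j\kappa_i\,
\frac{(-T)^{j-i}}{(j-i)!}\,\frac{\Gamma(p+j)}{\Gamma(p+i)} .
$$
Since $p+j>1$, Cauchy's formula on $|t|=1-1/m$ transfers this behaviour to
the coefficients, as in ref.\cite{fo}:
$$
[t^m]f_j=m^{p+j-1}\bigl[K_j/\Gamma(p+j)+o(1)\bigr].
$$
Also $m!\,m^{p+j-1}\sim\Gamma(n+p)$. So the $j$th term of eq.(\ref{R}),
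divided by $\Gamma(n+p)p^{-n}$, tends to $K_jp^j/\Gamma(p+j)$. The sum over
$j$ factorizes, and
\begin{equation}
R_n=\frac{\beta_0}{N}\,\ell^{1-p}e^{-pT}\,
\frac{\Gamma(n+p)}{p^n}\,\bigl[S(p)+o(1)\bigr],\qquad
S(p)=\sum_{i\ge1}\frac{\kappa_i(p)\,p^i}{\Gamma(p+i)} .
\label{S}
\end{equation}
The series $S(p)$ is a sum rule of the kind used for the standard
renormalon in refs.\cite{lee,hjss}.

It remains to check that $S(p)$ converges and does not vanish identically.
For large $i$, truncate at $J=i$ and take $|\tau|=i/e\theta$. There
$\tau\hat\lambda=1+O(\tau^{-2})$, uniformly in $i$. Cauchy's inequality in
$1/\tau$, applied to eq.(\ref{kap}), gives
$|\kappa_i(p)|\le C(i/e\theta)^{i-1}$, locally uniformly in complex $p$.
Thus $S(p)$ converges absolutely and is holomorphic in $|p|<\rho$, which
also justifies the factorization. Since $\kappa_1=1$, we have
$S(p)=p+O(p^2)$. So $S(p)>0$ for all sufficiently small $p>0$, and any
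zeros in $(0,\rho)$ are isolated.

We have obtained the main result. {\it For every $N\ge2$ and $n_f$ with
$\beta_0>0$, every $\xi>\max(\xi_*,0)$ and every $0<p<\rho$, the complete
coefficients in eq.(\ref{r}) obey}
\begin{equation}
r_n=\frac{\xi}{2}\,\bigl(s\,t_g\,e^{T}\bigr)^{-p}\;
\frac{\Gamma(n+p)}{(p\,t_g)^n}\;\bigl[S(p)+o(1)\bigr],\qquad n\to\infty .
\label{main}
\end{equation}
{\it The function $S(p)$ depends on neither $\xi$ nor $n_f$. It is nonzero
for all small $p>0$, and everywhere in $(0,\rho)$ apart from isolated
points.}

Wherever $S(p)\ne0$, the Borel radius is exactly $p\,t_g<p$, and
${\cal B}(u)$ grows as $(1-u/pt_g)^{-p}$ when $u$ approaches $p\,t_g$ from
below. The exponent is the same for all $N$, $n_f$ and $\xi$. The whole
dependence of the normalization on $\xi$ and $n_f$ is fixed by the two-loop
coefficients through eq.(\ref{T}). The Borel integral of the leading term
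in eq.(\ref{main}) has the imaginary part
\begin{equation}
\Delta r=\pm\frac{\pi}{2}\,\xi\,p^pS(p)\Bigl(\frac{\mu_g^2}{Q^2}\Bigr)^p,
\qquad \mu_g^2=\frac{Q^2}{\lambda}\,e^{-t_g/a-T},
\label{amb}
\end{equation}
which identifies $\mu_g$ at two loops.

For $\xi_*>0$, the threshold $\xi=\xi_*$ is sharp. By eq.(\ref{y}),
$ar=\sum_k[(D-W)/p]^kA$. This series is majorized by
$\sum_k[(D+W)/p]^kA$, with all coefficients of $A$, $B$ and $W$ replaced by
their moduli. The replacement preserves $\rho$, the one-loop terms and the
$\lambda^2$ term of $W$. The majorant has the form (\ref{lap}) with the
power $p+1$ in place of $p-1$. This only multiplies the right side of
eq.(\ref{ff}) by $\delta^{-2}$, and that of eq.(\ref{dom}) by $n^2$. Hence
the Borel radius is at least $p\,t_g(s_1)$ whenever $|s|\le s_1$ and
$s_1>n_a$. Letting $s_1\to n_a$, we see that for $|\xi|\le\xi_*$ and
$p<\rho$ there is no singularity in $|u|<p$.

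Next, we show that the condition $\rho>0$ cannot be weakened. {\it If
$\rho=0$, then for all $p$, with at most two exceptions, ${\cal B}(u)$ has
zero radius at almost every real $\xi$.} Suppose that for each of three
values $p_1,p_2,p_3$ the radius is positive on a set of $s$ of positive
measure. On a bounded subset of positive measure, $|r_n|\le C^{n+1}n!$
then holds uniformly. By the Remez inequality \cite{be}, a polynomial of
degree $d$ bounded by $M$ on such a set is bounded by $C^dM$ on any fixed
disc. So the series $y_i=r(p_i)/s$ and their derivatives obey factorial
bounds on the circle $|s|=1+|n_a|$. Eliminating $G$ from eq.(\ref{y}) gives
$$
\bigl[(Da)\,\partial_a+(Ds)\,\partial_s\bigr]
\Bigl(\frac{y_1}{p_1}-\frac{y_i}{p_i}\Bigr)=y_1-y_i,\qquad i=2,3 .
$$
These are two linear equations for $Da$ and $Ds$. Since $G=1/s+O(a)$ and
$DG=-a(s-n_a)/s+O(a^2)$, their determinant at $a=0$ is a nonzero multiple
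of $(s-n_a)/s^3$. It does not vanish on the circle. Factorial bounds are
preserved by products and by division by such a series, as one sees by
truncation and Cauchy's inequality. Hence $Da$, $Ds$ and
$G=y_1-Dy_1/p_1$ obey them on the circle. Cauchy's inequality in $s$ then
bounds the coefficients of $A$, $B$ and $W$, so $\rho>0$, a contradiction.

One can also drop condition (\ref{rho}) and the restriction on $p$
altogether, at the price of a statement in measure. Let
$\hat\rho\in[0,\infty]$ be the smaller of the Borel radii of $A(0,\lambda)$
and $W(0,\lambda)$. At $t_g=0$ the derivation of eq.(\ref{S}) involves only
these two series, so it holds for $p<\hat\rho$. For these $p$ the series
$\sum q_nu^n/n!$ has radius exactly $p$, unless $S(p)=0$.

To treat $p\ge\hat\rho$, let $y_p=\sum q_n\lambda^n$ be the solution of
eq.(\ref{y}) at $a=0$. For two different values $p$ and $p'$, that equation
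gives
$$
W=\frac{y_p-y_{p'}}{\lambda\,\partial_\lambda(y_p/p-y_{p'}/p')},\qquad
G=y_p-\frac{\lambda W}{p}\,\partial_\lambda y_p .
$$
The derivative in the denominator equals $(\beta_0/N)(1/p-1/p')\ne0$ at
$\lambda=0$. Products, derivatives and reciprocals do not decrease the
Borel radius. For the reciprocal, truncate at degree $k$ and use Cauchy's
inequality on $|\lambda|=e\theta/k$, as above. So if both $y_p$ and
$y_{p'}$ had radius greater than $\hat\rho$, then so would $W(0,\lambda)$
and $A(0,\lambda)$. This is impossible. Therefore
\begin{equation}
\limsup_{n\to\infty}|q_n/n!|^{1/n}\ge1/p
\label{q}
\end{equation}
for all $p>0$, except for the zeros of $S$ in $(0,\hat\rho)$ and at most
one more point.

By P\'olya's theorem \cite{pol}, a monic polynomial of degree $d$ has
modulus at most $K$ on a real set of measure at most $4K^{1/d}$. Fix
$0<u_1<u_0$, and consider the real $s$ for which $|r_n|\le Mn!\,u_1^{-n}$
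at every $n$. Their measure is at most
$4\,(Mn!\,u_1^{-n}/|q_n|)^{1/(n+1)}$ for each $n$ with $q_n\ne0$. By
eq.(\ref{q}), it is at most $4p/u_1$. These sets increase with $M$, and
they cover all $s$ at which the Borel radius is at least $u_0$. Letting
$u_1\to u_0$, we get the second result. {\it With no assumption on large
orders, for all $p>0$ outside a countable set and for every $u_0>0$,}
\begin{equation}
{\rm meas}\,\bigl\{\xi\mbox{ real}:\ {\cal B}(u)\mbox{ converges in }
|u|<u_0\bigr\}\le\frac{8\beta_0\,p}{N u_0}.
\label{meas}
\end{equation}
Since $t_g\approx2\beta_0/N\xi$ at large $\xi$, eq.(\ref{main}) shows that
this bound is optimal at small $u_0$, up to a factor of at most four, for
$p<\rho$ with $S(p)\ne0$.

For a numerical illustration take $N=3$ and $n_f=3$. Then $\xi_*=3$,
$n_a=1/2$ and
$$
t_g=1-(1-3/\xi)^2=\frac{15}{16},\ \frac34,\ \frac7{16}
\qquad\mbox{at}\qquad\xi=4,\ 6,\ 12 .
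$$
By eq.(\ref{meas}) with $u_0=p$, the gauges with no singularity closer than
the standard one fill a set of measure at most $24$. For $10\le n_f\le16$
one has $\xi_*<0$, and eq.(\ref{main}) covers every $\xi>0$. For example,
at $n_f=12$ the Feynman gauge has $t_g=3/4$.

There is no conflict with ref.\cite{bs}. In the $1/n_f$ expansion at fixed
$\xi$ one has $s=O(1/n_f)$, so the pole of $\lambda(L)$ is absent from
every finite order. A gauge-invariant quantity does not depend on $\xi$,
and hence contains no $\mu_g$. In particular, this scale cannot be
extracted from the static quark potential, as was attempted in
refs.\cite{k1,k2}.

Thus, the modified renormalon is a property of the complete nonabelian
series for the moments of the gluon propagator, and the higher loops do not
cancel it. Its position is given by eq.(\ref{tg}), and its exponent and
normalization by eq.(\ref{main}). The bound (\ref{meas}) shows without
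further assumptions that the Borel singularities of these moments cannot
stay at gauge-independent positions away from the origin. We have not
determined $\rho$, nor excluded that a prescribed $p$, such as $1/2$, is
one of the exceptional values. The large orders of the propagator at fixed
momentum also remain open.

\end{document}
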